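# A Leonard Theorem for Biorthogonal Rational Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Leonard's theorem, the ($q$-)Racah polynomials and their limits exhaust the finite systems which solve a tri-diagonal eigenvalue problem both in the coordinate and in the degree. We study the same question for tri-diagonal *generalised* eigenvalue problems, whose solutions are biorthogonal rational functions. Spiridonov and Zhedanov conjectured that their elliptic functions are the most general solution. We prove this for non-degenerate systems with simple poles, of any size above an absolute constant. Nothing is assumed about the form of the grid, the spectrum or the coefficients. The elliptic curve, the ${}_{12}V_{11}$ series and its balancing condition all follow from duality.

## 1 Introduction

The ($q$-)Racah polynomials occupy the top of the finite Askey scheme. They are eigenvectors of a tri-diagonal Hamiltonian in the coordinate $x$, and of a second one in the degree $n$ [2]. Leonard proved that this duality characterises them, up to limits [3, 4, 5]. The multi-indexed ($q$-)Racah polynomials of Odake and Sasaki [1] go beyond this theorem by giving up the three term recurrence relation, which is replaced by longer ones [6]. This raises the question of what lies above the $q$-Racah system when both three term relations are kept.

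The natural setting is the generalised eigenvalue problem $\mathcal H_1\psi=\lambda\mathcal H_2\psi$ with two tri-diagonal matrices. Its solutions are biorthogonal rational functions [7, 8]. Self-dual examples of types ${}_9F_8$ and ${}_{10}\phi_9$ are due to Wilson [9]. Spiridonov and Zhedanov [10] found a self-dual family built on the elliptic $6j$-symbols of Frenkel and Turaev [11], and conjectured that it is the most general one in the sense of Leonard.

The closest earlier results start from additional structure. Elliptic grids were derived from a lowering operator in [12], and difference equations on a given elliptic grid were studied in [13, 14, 15]. An algebraic framework for bispectral rational functions is proposed in [16]. To our knowledge, the elliptic family has not been derived from duality alone.

The proof has three stages. We first expand the eigenvectors in a rational Newton basis, the analogue of Terwilliger's split basis [5]. A degree estimate independent of the size then puts almost all rows of the difference equation on a biquadratic curve. Next, duality identifies this curve with the dual curve, and the Riemann–Roch theorem determines the difference operator. Finally, a local argument removes the exceptional rows.

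The setting and the two theorems are given in section two. Section three constructs the curve. Section four determines the operator and its eigenvectors. Section five contains a summary and the limitations of the result.

## 2 Self-dual Systems

### 2.1 General formulation

Let $z_0,\dots,z_N$ be distinct complex numbers, and likewise $\lambda_0,\dots,\lambda_N$. Let $\psi=(\psi_n(x))_{0\le n,x\le N}$ be an invertible matrix satisfying

$$A_n(z_x)\psi_{n+1}(x)+B_n(z_x)\psi_n(x)+C_n(z_x)\psi_{n-1}(x)=0,\tag{2.1}$$

$$A^*_x(\lambda_n)\psi_n(x+1)+B^*_x(\lambda_n)\psi_n(x)+C^*_x(\lambda_n)\psi_n(x-1)=0.\tag{2.2}$$

All coefficients are polynomials of degree at most one, and $C_0=A_N=C_0^*=A_N^*=0$. We write $J(z)$ and $K(\lambda)$ for the tri-diagonal matrices in (2.1) and (2.2).

We call this a *self-dual system* if $J$ satisfies the following non-degeneracy conditions, and $K$ satisfies their duals.

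- **(A)** $\det J(z)\not\equiv0$, and $A_{n-1}(z_x)C_n(z_x)\ne0$ for $1\le n\le N$ and all $x$.
- **(B)** The polynomial $B_n$ is linearly independent of $A_{n-1}$ $(n>0)$, and also of $C_{n+1}$ $(n<N)$.
- **(C)** For $1\le n\le N-2$, no non-trivial constant combination of rows $n-1,\dots,n+2$ vanishes in both columns $n$ and $n+1$.

These conditions are automatic for an ordinary eigenvalue problem with an irreducible tri-diagonal matrix. Thus the setting contains Leonard's.

The notion is preserved by rescaling rows and columns of $\psi$, by Möbius transformations of $z$ and $\lambda$, and by reversing the order of $n$ or of $x$. It is also preserved by duality $n\leftrightarrow x$, which we indicate by a star.

We use generic Möbius coordinates. Let $\alpha_n$ be the zero of $A_{n-1}$ and $\beta_{n-1}$ the zero of $C_n$. The system has *simple poles* if each of the four sequences $\alpha,\beta,\alpha^*,\beta^*$ consists of distinct points.

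### 2.2 The elliptic system and the main results

Let $[u]=\vartheta_1(\kappa u)$ be the odd theta function. We write

$$[u\pm v]=[u+v][u-v],\qquad [u_1,\dots,u_r]_k=\prod_{i=1}^r\prod_{j=0}^{k-1}[u_i+j].$$

The Spiridonov–Zhedanov functions are

$$\psi_n(x)=\sum_{k=0}^{\min(n,x)}\frac{[a+2k]}{[a]}\,
\frac{[a,\,-n,\,b+n,\,-x,\,c+x]_k}{[1,\,a+1+n,\,a+1-b-n,\,a+1+x,\,a+1-c-x]_k}\prod_{i=1}^3\frac{[e_i]_k}{[a+1-e_i]_k},\tag{2.3}$$

where $b+c+e_1+e_2+e_3=3a+2$ and the factor $[a]$ is understood to be cancelled. Their grids are

$$z_x=\frac{[x][x+c]}{[x+a+1][x+c-a-1]},\qquad
\lambda_n=\frac{[n][n+b]}{[n+a+1][n+b-a-1]}.\tag{2.4}$$

For generic parameters with $e_1=a+1+N$ they satisfy (2.1)–(2.2), and the $q$-Racah polynomials are a limit of them [10, 13].

**Theorem 1.** *There are absolute constants $N_0$ and $N_1$ with the following property. For every self-dual system with $N\ge N_0$, all but at most $N_1$ of the points $(z_x,z_{x+1})$ lie on one reduced symmetric curve $E\subset\mathbb P^1\times\mathbb P^1$ of bidegree $(2,2)$, which has no horizontal or vertical component.*

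**Theorem 2.** *Consider a self-dual system with $N\ge N_0$, with simple poles, and with $\psi_1(x)\psi_n(1)\neq0$ for all $n,x$. We allow rescalings and Möbius transformations, as well as interchanging the first two or the last two values of $n$ and of $x$. Then:*

1. *If $E$ is non-singular, the grids are (2.4), and $\psi_n(x)$ is given by (2.3) whenever $\min(n,x)\le N-2$.*
2. *If $E$ is singular, the grids and these entries are limits of those in case 1.*

*The four remaining entries of $\psi$ are determined by the others.*

The interchanges cannot be avoided. Rows $0,1,2$ of $K$ always have a combination vanishing in column $1$, so the order $1,0,2,3,\dots$ is again tri-diagonal.

Throughout, *bounded* means bounded by an absolute constant, and *almost all* means all but a bounded number. We take $N$ large compared with these constants.

### 2.3 Newton expansion and linear relations

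By (A) we may normalise $\psi_0(x)=\psi_n(0)=1$. Then (2.1) gives

$$\psi_n(x)=R_n(z_x),\qquad R_n(z)\propto\frac{P_n(z)}{(z-\alpha_1)\cdots(z-\alpha_n)},$$

where $P_0=1$, $P_{n+1}=B_nP_n-A_{n-1}C_nP_{n-1}$ and $P_{N+1}=\det J\propto\prod_x(z-z_x)$.

If $P_n(\alpha_n)=0$, all later $P_j$ vanish at $\alpha_n$, contrary to (A). Together with (B) this gives

$$P_n(\alpha_n)\ne0,\qquad P_{n+1}(\alpha_n)\ne0.\tag{2.5}$$

Dually, $\psi_n(x)=R_x^*(\lambda_n)$.

A *relation* is an identity $\sum_xL_x(\lambda_n)\psi_n(x)=0$ with $\deg L_x\le1$. Its *support* is $\{x:L_x\ne0\}$.

**Lemma 1.** *A relation with support in $[0,m-1]$ which holds for $n\le m$ is a constant combination of rows of $K$, and so holds for all $n$. If it is non-zero and has at most three terms, then it is a multiple of one row, or its support is $\{0,1,2\}$ or $\{0,2,3\}$. The same holds with the order of $x$ reversed.*

*Proof.* The function $\sum L_xR_x^*$ has a numerator of degree at most $m$ and has $m+1$ zeros, so it vanishes. If $j+1$ is the largest index in the support, (2.5) gives $L_{j+1}\propto A_j^*$. Subtract a multiple of row $j$ and repeat.

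Let $i$ and $j$ be the first and last rows used. By (A) and (B), the entries in columns $i,j,j+1$ are non-zero, and so is the entry in column $i-1$ if $i>0$. With at most three terms, either $i=j$ or the support is $\{0,j,j+1\}$. In the latter case (C) gives $j\le2$. ∎

In particular, the entries of $\psi$ with $n\le N-2$ determine the relations among the last four columns. This proves the last sentence of Theorem 2.

Introduce the Newton basis

$$\phi_k(z)=\prod_{j=0}^{k-1}\frac{z-z_j}{z-\alpha_{j+1}}$$

and its dual $\phi_k^*(\lambda)$. Expanding $R_n$ and $R_x^*$ in these bases gives two triangular factorisations of $\psi$. They agree up to a diagonal matrix, so

$$R_n(z)=\sum_{k=0}^nd_k\,\phi_k^*(\lambda_n)\phi_k(z),\qquad d_k\ne0.$$

Fix a generic number $\alpha_0^*$, and put $\varepsilon_k=d_k/(\lambda_k-\alpha_k^*)$ and $\varepsilon_{-1}=0$. For $\deg L\le1$, interpolation of $L$ at $\lambda_k$ and $\alpha_k^*$ gives

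$$\begin{aligned}
L(\lambda_n)R_n&=\sum_{k=0}^n(\lambda_n-\alpha_k^*)\phi_k^*(\lambda_n)\,w_k[L],\\
w_k[L]&=\varepsilon_kL(\lambda_k)\phi_k-\varepsilon_{k-1}L(\alpha_{k-1}^*)\phi_{k-1}.
\end{aligned}\tag{2.6}$$

Hence $\sum_{i=1}^3L_i(\lambda_n)R_n(t_i)=0$ holds for all $n\le m$ if and only if the equations

$$\sum_{i=1}^3w_k[L_i](t_i)=0\tag{$\mathrm E_k$}$$

hold for all $k\le m$.

## 3 The Grid and the Poles

### 3.1 The biquadratic curve

Let $\Omega\subset\mathbb C^3\times\mathbb P^5$ be the set of $(t_1,t_2,t_3;L_1:L_2:L_3)$ with distinct $t_i$ and non-zero $L_i$. It contains the *row points*

$$\rho_x=(z_{x-1},z_x,z_{x+1};\,C_x^*:B_x^*:A_x^*),\qquad 0<x<N,$$

which satisfy every $(\mathrm E_k)$.

A rational function on a subvariety has *bounded degree* if it is a quotient of polynomials of bounded degree. We use Bézout's theorem and its standard consequences. For varieties and functions of bounded degree, the number of components and the number of values omitted by a non-constant function are bounded. On curves, so are the numbers of singular points, ramification points, zeros and poles.

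**Lemma 2.** *Let $Y\subset\Omega$ be irreducible, with each $t_i$ non-constant, and suppose $(\mathrm E_k)$ holds on $Y$ for $k<m$. Then the ratios $\phi_k(t_i)/\phi_k(t_j)$ have bounded degree on $Y$ for all $k\le m$.*

*Proof.* We first show that, for $k\ge1$, the functions $w_k[L_i](t_i)$ and $w_{k+1}[L_i](t_i)$ cannot both vanish on $Y$. If the second vanishes, $L_i$ can be rescaled to be a polynomial in $t_i$ with $L_i(\lambda_{k+1})=t_i-\alpha_{k+1}$. If the first also vanishes, (2.6) shows that $(t-\alpha_{k+1})R_{k+1}(t)$ has denominator $\prod_{j<k}(t-\alpha_j)$. This contradicts $P_{k+1}(\alpha_k)\ne0$.

Put $\mathbf w_k=(w_k[L_i](t_i))_i$ and $\boldsymbol\phi_k=(\phi_k(t_1):\phi_k(t_2):\phi_k(t_3))$. Changing $k$ by one changes the degree of $\boldsymbol\phi_k$ by a bounded amount, so we may assume $1\le k\le m-3$.

Suppose $\mathbf w_k,\mathbf w_{k+1},\mathbf w_{k+2}$ span a plane over $\mathbb C(Y)$. Then the corresponding three equations form a linear system of rank two for $\boldsymbol\phi_k$, with coefficients of bounded degree. Cramer's rule gives the bound.

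Otherwise they span a line $\ell_k$, none of whose coordinates is zero. Then $\ell_k$ and $\boldsymbol\phi_k$ differ by a diagonal factor of bounded degree. Along a run of consecutive indices of this second kind, $\ell_k$ does not change. The first index of the run is $1$ or follows an index of the first kind, so $\ell_k$ has bounded degree there. The bound therefore holds throughout the run. ∎

*Covering the row points.* Start with $Y=\Omega$. Given an irreducible $Y$ containing at least two row points, let $k(Y)$ be the first $k$ for which $(\mathrm E_k)$ fails on $Y$, or $N+1$ if none fails.

Suppose $k=k(Y)\le N$. By Lemma 2, the left side of $(\mathrm E_k)$ divided by $\phi_k(t_2)$ is non-zero and has bounded degree. It is regular and vanishes at each $\rho_x\in Y$ with $x\ge k$. These points thus lie on a proper hypersurface section of bounded degree. Repeat the construction with its components.

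The dimension drops at each step, so we obtain a bounded number of varieties of bounded degree. Almost every $\rho_x$ lies on one of them with $k(Y)>x$.

Choose an interval $[M',M]\subset[0.8N,0.9N]$ containing no $k(Y)$, whose length is at least a fixed positive fraction of $N$. Let $\mathcal Y$ be the union of the $Y$ with $k(Y)>M$ and of their images under permutations of $1,2,3$. Then $(\mathrm E_k)$ holds on $\mathcal Y$ for $k\le M$, and $\mathcal Y$ contains almost all $\rho_x$ with $M'\le x\le M$.

*Counting the fibres.* On each component of $\mathcal Y$, remove a hypersurface section of bounded degree, so that all $\phi_M(t_i)/\phi_M(t_j)$ are regular and non-zero and no $t_i$ equals $z_0$. At a remaining point, if one $t_i$ belongs to $\{z_1,\dots,z_{M-1}\}$, then all three do. By Lemma 1 the point is a permuted row point. So $t_1$ has a non-empty finite fibre on this open set, and the component is a curve.

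It follows that, for almost all $j<M$, the fibre of $t_1$ over $z_j$ consists of $\deg t_1$ distinct permuted row points. There are six candidates, and all six occur for almost all $j\in[M',M]$. Hence $\deg t_1=6$, and almost all $\rho_x$ with $x<M$ lie on $\mathcal Y$.

Push $\mathcal Y$ forward by $(t_1,t_2)$. The resulting symmetric cycle has the fibre

$$2(z_{j-1})+2(z_{j+1})+(z_{j-2})+(z_{j+2})$$

over almost all $z_j$, $j<M$. Its components of multiplicity two therefore form a reduced symmetric curve $E$ of bidegree $(2,2)$, with fibres $\{z_{j-1},z_{j+1}\}$.

Reversing the order of $x$ gives a curve with the same fibres for almost all $0.2N<j<0.8N$, hence the same curve. This proves Theorem 1.

*The equation on the curve.* Write a point of $E$ as $u=(z,z_+)$, and let $\bar u=(z,z_-)$ be the other point over $z$. Put $\sigma u=(z_+,z)$ and $Tu=\overline{\sigma u}$. The automorphism $T$ moves along the grid, so its order is large or infinite.

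The projection of $\mathcal Y$ to $\mathbb C^3$ is birational onto its image, since it is injective on the above fibres. The image contains the curve of triples $(z_-,z,z_+)$. We thus obtain an operator

$$\mathcal K(\lambda)f=K_+f(z_+)+K_0f(z)+K_-f(z_-),\qquad
\mathcal K(\lambda_n)R_n=0\quad(n\le M).\tag{3.1}$$

Its coefficients are linear in $\lambda$, of bounded degree on $E$, and non-zero on each component.

Let $\mu(u)$ be the zero of $K_+$ in $\lambda$. The zero of $K_-$ is then $\mu(\bar u)$. For almost all $x<M$,

$$\mu(z_x,z_{x+1})=\alpha_{x+1}^*,\qquad\mu(z_x,z_{x-1})=\beta_{x-1}^*.\tag{3.2}$$

In particular, $\mu$ is unchanged by reversing the order of $n$ or of $x$.

### 3.2 The poles

From now on the poles are simple.

**Lemma 3.** *For almost all $k<M$, the point $(\alpha_{k+1},\alpha_k)$ lies on $E$ and $\mu(\alpha_{k+1},\alpha_k)=\lambda_k$.*

*Proof.* Join $i,j\in\{1,\dots,M\}$ if $(\alpha_i,\alpha_j)\in E$. By Lemma 2, each $\phi_k(z_+)/\phi_k(z)$ has a bounded number of zeros and poles. Hence almost all vertices have two neighbours, and for each $k$ only a bounded number of edges join $\{1,\dots,k\}$ to its complement.

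Delete a bounded number of vertices. We may then assume that, over each remaining one, $z_-,z,z_+$ are local coordinates with distinct values, and $K_-,K_0,K_+$ are regular and non-zero. What remains is a bounded number of paths, and possibly some cycles. The cycles are long because $T$ has large order.

Take three consecutive vertices, the smallest being $j$, and take the residue of (3.1). By (2.5), the case $n=j$ shows that the coefficient attached to $\alpha_j$ vanishes at $\lambda_j$. It is then non-zero at $\lambda_{j+1}$, so the case $n=j+1$ shows that $j+1$ belongs to the triple.

The smallest vertex $j$ of a component therefore cannot have two vertices on each side. So there are no cycles, and we can orient each path so that $j$ comes first or second. Then $j+1,j+2,\dots,j'$ follow in steps of one or two places, until at most one place remains.

Each skipped vertex exceeds $j'$ and gives an edge across the cut at $j'$. So only a bounded number are skipped. Thus almost every $k$ has the neighbours $k\pm1$. The triple $(k+2,k+1,k)$ gives the value of $\mu$. ∎

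### 3.3 The dual curve

Let $E^*,T^*,\mu^*$ be the dual objects. Put

$$\varphi(u)=\bigl(\mu(u),\mu(T^{-1}u)\bigr),$$

and define $\varphi^*$ dually. By (3.2) and the dual of Lemma 3, for almost all $k<0.8N$,

$$(z_k,z_{k+1})\overset{\varphi}{\longmapsto}(\alpha_{k+1}^*,\alpha_k^*)\overset{\varphi^*}{\longmapsto}(z_k,z_{k+1}).$$

Reversing $x$ gives the corresponding statement for $(z_k,z_{k-1})$, with $\beta^*$ in place of $\alpha^*$. Every component of $E$ contains many of these points, and all degrees are bounded. With the dual statements, we conclude that $\varphi:E\to E^*$ is birational, with inverse $\varphi^*$, and that $\varphi T^{-1}=T^*\varphi$.

The map $\varphi$ is an isomorphism, because the singularities can be recovered from the action of $T$ on the normalisation:

- An irreducible nodal curve is obtained by identifying the two fixed points of $T$.
- At a cusp both involutions fix the same point. So $T$ is parabolic, and the cusp is its only fixed point.
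- A reducible $E$ consists of the graphs of two Möbius maps, on which $T^2$ acts by mutually inverse maps of the $z$-line. They are glued at fixed points with reciprocal multipliers. In the parabolic case they are glued tangentially, so that the two translations are opposite.

Consequently **$\mu:E\to\mathbb P^1$ is a morphism of degree two**, non-constant on each component.

## 4 Explicit Forms

Choose a long interval $I\subset[0.6N,0.7N]$ on which, and near which, neither the system nor its dual has an exceptional index. Fix $m$ in the middle of $I$.

There are sequences of smooth points $p_k=T^kp_0$ and $o_k=T^ko_0$ $(k\in\mathbb Z)$ such that $p_k=(z_k,z_{k+1})$ and $o_k=(\alpha_k,\alpha_{k+1})$ on $I$. Put

$$\hat z_k=z(p_k),\qquad\hat\alpha_k=z(o_k),\qquad\hat\lambda_k=\mu(\bar o_{k+1}),\qquad\hat\alpha_k^*=\mu(p_{k-1}).$$

These agree with the unhatted quantities on $I$. By §3.3, the dual construction gives the same four sequences. We choose generic coordinates in which all their terms are finite.

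Note that $\sigma p_{k-1}=\bar p_k$ and $\sigma\bar o_{k+1}=o_k$. Since no pole is a grid point, translation into $I$ gives

$$o_{k+i}\ne p_k\qquad(k\in\mathbb Z,\ |i|\le2).\tag{4.1}$$

Define $\Phi_k$ $(k\in\mathbb Z)$ by

$$\Phi_m=\phi_m,\qquad \frac{\Phi_{k+1}}{\Phi_k}=\frac{z-\hat z_k}{z-\hat\alpha_{k+1}}.$$

### 4.1 A family of difference operators

For non-singular $E$, the operators below belong to the elliptic difference calculus of [13, 14]. We construct them in a form valid for every $E$.

The curve has arithmetic genus one and trivial dualising sheaf $\omega$. A line bundle of degree $d>0$, of non-negative degree on each component, has $h^0=d$ and $h^1=0$. Put $\operatorname{Tr}g=g(u)+g(\bar u)$. If $g\,dz$ is a regular section of $\omega$ above a finite point of the $z$-line, then $\operatorname{Tr}g$ is regular at that point.

Let $\Sigma$ be the divisor $z_+=z$, and let $Z$ be the polar divisor of $z$. Consider the line bundles of degree six

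$$\mathcal L_k=\omega(\Sigma+Z+p_{k-1}+\bar o_{k+1}-\bar p_k-o_k).$$

Comparison of divisors shows that they are all identified with one bundle $\mathcal L$ by the rule

$$g_{k+1}=g_k\,\frac{(z_+-\hat z_k)(z-\hat\alpha_{k+1})}{(z-\hat z_k)(z_+-\hat\alpha_{k+1})}.$$

Thus a section $G$ of $\mathcal L$ gives differentials $g_k\,dz$. By (4.1), at the points $p_{k-1}$ and $\bar o_{k+1}$ the divisor of $g_k\,dz$ agrees with $\operatorname{div}G-p_{k-1}-\bar o_{k+1}$.

Define

$$h_k(t)=\sum_{v\in\{p_{k-1},\,\bar o_{k+1}\}}\epsilon_v\operatorname{Res}_v\frac{g_k\,dz}{t-z},\tag{4.2}$$

where $\epsilon_v=2$ for $v\in\Sigma$ and $\epsilon_v=1$ otherwise. The factor $2$ makes $h_k$ continuous in $p_0,o_0,G$. Indeed, near $\Sigma$ the local model is $(s+\delta)\,ds/(s(s-\delta))$, whose residue at $s=\delta$ is $2$.

For generic $p_0,o_0$, the differential $(g_{k+1}-g_k)dz$ has no pole on $\Sigma$. Partial fractions then give $\operatorname{Tr}(g_{k+1}-g_k)=h_{k+1}-h_k$, and this extends by continuity. Hence the operator

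$$\mathcal D_Gf=\Phi_k\Bigl\{\operatorname{Tr}\bigl(g_k\,(F(z_+)-F(z))\bigr)+h_kF\Bigr\},\qquad F=f/\Phi_k,\tag{4.3}$$

does not depend on $k$. In particular $\mathcal D_G\Phi_k=h_k\Phi_k$.

Let $\mathcal M$ be the pull-back of $\mathcal O(1)$ by $\mu$, and let $\ell_\lambda$ be its section corresponding to $\lambda-\mu$. The space of sections $H$ of $\mathcal L\otimes\mathcal M^{-1}$ has dimension four. Put $\mathcal D(\lambda)=\mathcal D_{H\ell_\lambda}$.

When $p_{k-1}\ne\bar o_{k+1}$, formula (4.2) gives

$$\mathcal D(\lambda)\Phi_k=\xi_k(\lambda)X_{k-1}+\zeta_k(\lambda)X_k,\qquad
X_k=\frac{\Phi_k}{z-\hat\alpha_{k+1}}=\frac{\Phi_{k+1}}{z-\hat z_k}.\tag{4.4}$$

Up to non-zero constants independent of $H$,

$$\xi_k\propto H(p_{k-1})(\lambda-\hat\alpha_k^*),\qquad\zeta_k\propto H(\bar o_{k+1})(\lambda-\hat\lambda_k).$$

For $k\in I$, the equation $(\mathrm E_{k+1})$ for the coefficients of $\mathcal D$ is therefore a single linear relation between $H(p_k)$ and $H(\bar o_{k+1})$.

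### 4.2 Identification of the operator

**Lemma 4.** *There is an $H$ for which $\mathcal D$ is a non-zero multiple of $\mathcal K$.*

*Proof.* Work over the function field of a component containing many $p_x$. The triples $(K'_-,K'_0,K'_+)$, linear in $\lambda$, with $K'_+\propto\lambda-\mu(u)$ and $K'_-\propto\lambda-\mu(\bar u)$, form a space of dimension four. We claim that any ten consecutive equations $(\mathrm E_k)$, $k_0\le k\le k_0+9$, taken inside $I$, cut out only the line of $\mathcal K$.

Otherwise there is a non-zero solution with $K'_-=0$. Choose $x\in\{k_0+3,k_0+4\}$ with $p_x$ on the component, and rescale the solution to be regular and non-zero at $p_x$. In (2.6) the terms with $k>x+2$ vanish at this point. Hence

$$K'_+(\lambda_n)\psi_n(x+1)+K'_0(\lambda_n)\psi_n(x)=\sum_{k<k_0}\text{const}\cdot(\lambda_n-\alpha_k^*)\phi_k^*(\lambda_n).$$

This is a non-zero relation with support in $[0,k_0-1]\cup\{x,x+1\}$. By the proof of Lemma 1, it is a combination of rows ending with row $x$. It vanishes in columns $x-2$ and $x-1$, contrary to (C).

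So three of these equations determine $\mathcal K$. They impose three linear conditions on $H$, which have a non-zero solution. ∎

We fix this $H$.

**Lemma 5.** *For every $k\in\mathbb Z$, the divisor $p_{k-1}+\bar o_{k+1}$ is not a fibre of $\mu$, and $H$ does not vanish on the divisor $p_k+\bar o_{k+1}$.*

*Proof.* Let $P,Q$ be smooth points, and let $y$ be a function with poles bounded by $P+Q$. We claim that

$$y(T^lP)=y(T^{-l}Q)\tag{4.5}$$

whenever neither argument is $P$ or $Q$. Since $u+\bar u\sim Z$, we have

$$P+Q-TP-T^{-1}Q\sim(P+\sigma P)-(T^{-1}Q+\sigma T^{-1}Q).$$

By iteration, $P+Q-T^lP-T^{-l}Q$ is equivalent to the pull-back of a divisor of degree zero on the conic $E/\sigma$. By Riemann–Roch on the conic, it has a non-zero section. This section and the constant $1$ span $H^0(\mathcal O(P+Q))$, which proves (4.5).

If $p_{k-1}+\bar o_{k+1}$ were a fibre of $\mu$, then (4.5) would give $\alpha_l^*=\lambda_l$ for some $l\in I$. This contradicts (A).

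Suppose $H$ vanishes on $p_k+\bar o_{k+1}$, and take a non-constant $y$ with poles bounded by this divisor. By (4.5), the section $yH$ satisfies the same linear relations as $H$ for almost all indices in $I$. By the proof of Lemma 4 its operator is a multiple of $\mathcal K$, so $y(u)=y(\bar u)$. Then $p_k+\bar o_{k+1}$ is a fibre of $z$, contrary to (4.1). ∎

### 4.3 Removal of the exceptional rows

**Lemma 6.** *Let $k\le m-2$, and suppose $\hat z_k,\dots,\hat z_m$ are distinct members of $\{z_0,\dots,z_m\}$. Suppose also that*

$$\hat z_{k-1}\notin\{z_0,\dots,z_{m-1}\}\setminus\{\hat z_k,\hat z_{k+1}\}.$$

*Then $\{\hat z_k,\hat z_{k+1}\}=\{z_0,z_1\}$, and $\mu(p_k)$ is the zero of $A_0^*$ or of $B_0^*$.*

*Proof.* Consider functions $F$ with at most simple poles at $\hat z_k$ and $\hat z_{k+1}$, which are regular at $\hat z_{k-1}$ if this is a third point. They include $R_n/\Phi_m$ for $n\le m$. By (4.3) with index $m$, the polar part of $\Phi_m^{-1}\mathcal D(\lambda)(\Phi_mF)$ at $\hat z_k$ depends only on the two residues of $F$. For $F=1/(z-\hat z_{k+1})$ it is a simple pole, whose residue is a non-zero constant times $H(p_k)(\lambda-\mu(p_k))$.

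Each coefficient of this polar part therefore gives a relation with at most two terms. If one of them is non-zero, Lemma 1 identifies it with row $0$, and both assertions follow.

Suppose instead that the polar part always vanishes. Then $H(p_k)=0$. Take $\lambda=\mu(p_{k-1})$. The section $G=H\ell_\lambda$ vanishes on $p_k+p_{k-1}$, but by Lemma 5 it does not vanish on $p_k+p_{k-1}+\bar o_{k+1}$. So (4.2) gives

$$h_k=\frac r{z-\hat\alpha_{k+1}},\qquad r\ne0\iff\bar o_{k+1}\ne p_k.$$

*Case 1: $\hat z_{k-1}$ is a third point.* The choice $F=1/(z-\hat z_k)$ shows that the diagonal coefficient $h_k-\operatorname{Tr}g_k$ vanishes at $\hat z_k$. We have $g_k(\bar p_k)=0$. If $\bar o_{k+1}\ne p_k$, then $g_k(p_k)=0$ and $h_k(\hat z_k)\ne0$. If $\bar o_{k+1}=p_k$, then $h_k=0$ and $g_k(p_k)\ne0$. Both give a contradiction.

*Case 2: $\hat z_{k-1}\in\{\hat z_k,\hat z_{k+1}\}$.* Then $\bar p_k\in\{p_{k-1},p_k\}$. If $\hat\alpha_l=\hat z_k$ for some $k<l\le m$, then $o_l\in\{p_{k-1},p_k\}$, and $\alpha_{m+1}$ would be a grid point. So this does not happen. Consequently $r\ne0$, and $F=\Phi_k/\Phi_m$ has a pole at $\hat z_k$. Its image $h_kF$ also has a pole there, a contradiction. ∎

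We now descend from $k=m-2$. As long as $k\ge1$, Lemma 6 forces $\hat z_{k-1}$ to be a third point among $z_0,\dots,z_{m-1}$. Rescale (3.1) to be regular and non-zero at $p_k$. This gives a non-zero relation supported on the three grid points.

We cannot have $\hat z_{k-1}=\hat z_{k+2}$, since then $T^3p_{k-1}=p_{k-1}$ or $\hat z_k=\hat z_{k+1}$. Lemma 1 now gives

$$\hat z_k=z_k\quad(2\le k\le m),\qquad\{\hat z_0,\hat z_1\}=\{z_0,z_1\}.$$

Apply the same argument to the reversed and the dual systems. The ranges overlap because $m\ge0.6N$. After the interchanges allowed in Theorem 2, we obtain

$$z_x=\hat z_x,\qquad\lambda_n=\hat\lambda_n\qquad(0\le n,x\le N).\tag{4.6}$$

By Lemma 1, the relations given by (3.1) at $p_1,\dots,p_{N-1}$ hold for all $n$. For $3\le x\le N-3$ they are the rows of $K$. Hence, by duality,

$$\alpha_l=\hat\alpha_l,\qquad\alpha_l^*=\hat\alpha_l^*\qquad(4\le l\le N-2).$$

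Lemma 6 also applies at $k=0$, since $\hat z_{-1}=z_j$ with $2\le j<m$ would give $z_0=z_{j\pm1}$. By (A) and the hypothesis $\psi_n(1)\ne0$, neither $A_0^*$ nor $B_0^*$ vanishes at any $\lambda_n$. So $\hat\alpha_1^*$ is not an eigenvalue. Dually, $\hat\alpha_1$ is not a grid point.

Finally, $\hat\alpha_l=\hat z_x$ implies $\hat\alpha_{l+i}=\hat z_{x\pm i}$ for all $i$, with a fixed sign. It follows that none of $\hat\alpha_1,\dots,\hat\alpha_{N-2}$ is a grid point, and that $\hat\alpha_{N-1}\notin\{z_1,\dots,z_{N-1}\}$. The dual statements hold as well.

### 4.4 The eigenvectors

By §4.3, $\Phi_0$ is finite and non-zero on the grid, and $\Phi_0,\dots,\Phi_{N-2}$ is a basis of the span of $R_0,\dots,R_{N-2}$. Write

$$R_n=\sum_k\gamma_{nk}\Phi_k\qquad(n\le N-2).$$

Here $\gamma_{n0}\ne0$, because $R_n(z_0)\ne0$.

*Termination.* We claim that $H(p_{-1})=0$. Otherwise, for all but one $\lambda$, the function $h_0$ has a pole at $\hat z_{-1}$, which is double if $\hat z_{-1}=\hat\alpha_1$. But $\hat z_{-1}\ne\hat\alpha_l$ for $2\le l\le m+1$. So no combination of $X_0/\Phi_0,\dots,X_m/\Phi_0$ cancels this pole, contrary to (3.1). Thus (4.4) holds for $0\le k\le N-2$, with $\xi_0=0$ and with $\zeta_0$ a multiple of $\lambda-\lambda_0$.

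*The coefficients.* For $n\le N-2$, the function $\mathcal D(\lambda_n)R_n/\Phi_0$ has denominator $\prod_{l=1}^{N-1}(z-\hat\alpha_l)$ and a numerator of degree at most $N-2$. By (4.3) with index $0$, the coefficients of $\mathcal D$ are regular at $z_1,\dots,z_{N-1}$. The function vanishes at these $N-1$ points by §4.3, so it is zero. Therefore

$$\gamma_{n,k+1}\,\xi_{k+1}(\lambda_n)+\gamma_{nk}\,\zeta_k(\lambda_n)=0\qquad(0\le k\le N-3).$$

No $\xi_{k+1}$ in this range vanishes identically. At the first such $k$, the ratio $\gamma_{nk}/\gamma_{n0}$ would be a multiple of $\prod_{j<k}(\lambda_n-\lambda_j)/(\lambda_n-\hat\alpha_{j+1}^*)$. The multiple is non-zero because the $R_n$ form a basis. The case $n=k+1$ would then give $\zeta_k\equiv0$, contrary to Lemma 5.

After rescaling rows and columns, we obtain

$$\psi_n(x)=\sum_{k=0}^{\min(n,x)}\ \prod_{j=0}^{k-1}\left(-\frac{\zeta_j(\lambda_n)}{\xi_{j+1}(\lambda_n)}\,\frac{z_x-z_j}{z_x-\hat\alpha_{j+1}}\right)\tag{4.7}$$

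for $n\le N-2$. The dual argument gives an expansion in the same two Newton bases for $x\le N-2$. The two expansions agree on $n,x\le N-2$, so their coefficients agree. Hence (4.7) holds whenever $\min(n,x)\le N-2$.

*Non-singular $E$.* Uniformise so that $\bar u=-u$ and $Tu=u+1$. Let $\pm u_\infty$ be the poles of $z$. A section of $\mathcal L$ is, up to a constant, a product $G(u)$ of six theta functions whose zeros sum to $2(p_0-o_0)-4$. Explicitly,

$$g_k=\frac{[u\pm u_\infty]\,G(u)}{[2u][2u+1]}\,\frac{[u+p_k][u-o_k]}{[u-p_{k-1}][u+o_{k+1}]},$$

$$h_k=\frac{[u\pm u_\infty][p_0-o_1]}{[p_k+o_k]}\left(\frac{G(p_{k-1})}{[u\pm p_{k-1}]}-\frac{G(-o_{k+1})}{[u\pm o_{k+1}]}\right).$$

The ratio of consecutive terms in (4.7) is therefore

$$\frac{[p_{k+1}+o_{k+1}]}{[p_k+o_k]}\,\frac{G(-o_{k+1})}{G(p_k)}\,\frac{[p_x\pm p_k]}{[p_x\pm o_{k+1}]}.\tag{4.8}$$

Let $\nu$ be the sum of the two points in a fibre of $\mu$. Since $H(p_{-1})=0$ and $\lambda_n=\mu(-o_{n+1})$, we have

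$$G=H\ell_{\lambda_n}\propto[u-p_{-1}][u+o_{n+1}][u-\nu-o_{n+1}]\prod_{i=1}^3[u-\tau_i].$$

Put

$$a=p_0+o_0,\qquad b=2o_0+\nu+2,\qquad c=2p_0,\qquad e_i=o_0+1+\tau_i.$$

Then (4.8) is exactly the term ratio of (2.3). The condition on the zeros of $G$ becomes $b+c+e_1+e_2+e_3=3a+2$. The grids (4.6) are Möbius images of (2.4). This proves case 1 of Theorem 2.

*Singular $E$.* Deform $E$ to a non-singular symmetric curve of bidegree $(2,2)$. The smooth points $p_0,o_0$, and the two points of a generic fibre of $\mu$, can be deformed with it.

The bundles $\mathcal M$ and $\mathcal L\otimes\mathcal M^{-1}(-p_{-1})$ have degrees two and three. On a reducible curve, $\mathcal L\otimes\mathcal M^{-1}$ has degrees $(2,2)$ or $(4,0)$, the first entry referring to the component of $p_{-1}$. So both bundles have non-negative degree on every component, and $h^1=0$. Hence $\mu$ and $H$ deform as well, with $H(p_{-1})=0$.

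The grids and the finite sum (4.7) depend continuously on these data. On the deformed curves they are given by the preceding computation. This proves case 2 and completes the proof of Theorem 2.

## 5 Summary and Comments

We have classified the large non-degenerate self-dual systems with simple poles. Their eigenvectors are the Spiridonov–Zhedanov functions or limits of them. In this sense the elliptic $6j$-symbols play the same role among rational functions as the $q$-Racah polynomials do among polynomials.

The result has three limitations. The constant $N_0$ comes from repeated use of Bézout's theorem and has not been computed, so small systems are not classified. For multiple poles we obtain the biquadratic grid of Theorem 1, but not the explicit eigenvectors. Systems violating (B), (C) or the non-vanishing hypothesis of Theorem 2 are not covered by the classification.

Theorem 1 also bears on the multi-indexed Racah polynomials $\check P_{\mathcal D,n}(x)$ of [1]. Suppose they satisfied a recurrence (2.1) with (A)–(C), on any grid, with $N$ large compared with their lowest degree. Then $z_x$ would be a Möbius image of $f(x)=\check P_{\mathcal D,1}(x)/\check P_{\mathcal D,0}(x)$, and $(f(x),f(x+1))$ would lie on $E$ identically in $x$. The field generated by these two functions would be invariant under $x\to x+1$, hence equal to $\mathbb C(x)$. So $f$ would have degree at most two in $x$, as for the ordinary Racah polynomials. Whenever its degree is larger, even a generalised eigenvalue problem of this kind cannot restore the three term recurrence relation.
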